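# The sharp sample threshold for maximum likelihood in matrix and tensor normal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximum likelihood estimator (MLE) from $n$ samples of a $d_1\times\dots\times d_k$ tensor normal model, and put $D=\prod_a d_a$. Franks, Oliveira, Ramachandran and Walter proved Fisher–Rao error bounds for $nD\ge Ck^2d_{\max}^3$, and He and Cheng lowered the requirement to $nD\ge Ck^2d_{\max}^2$. We prove these bounds for $nD\ge(1+\eta)\sum_a d_a^2$, for every fixed $\eta>0$. The constant $1$ is optimal. We also find the exact first-order law of the error in operator norm. All factors but the largest fluctuate as independent GOE matrices, with effective sample size $nD-d_{\max}^2$.

## 1. Results

Let $x_1,\dots,x_n$ be independent samples from $\mathcal N(0,\Theta^{-1})$, where $\Theta=\Theta_1\otimes\dots\otimes\Theta_k$ and $\Theta_a$ is positive definite of size $d_a$. Assume $k\ge2$ and $d_1\ge\dots\ge d_k\ge2$, and write
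$$D=\prod_a d_a,\qquad N=nD,\qquad p=\sum_a d_a^2 .$$
The MLE is $\hat\Theta=\bigotimes_a\hat\Theta_a$. We normalize $\det\Theta_a=\det\hat\Theta_a=1$ for $a\ge2$. With $\|\cdot\|$ the operator norm, the Fisher–Rao and Thompson distances are
$$d_{\rm FR}(A,B)=\tfrac1{\sqrt2}\|\log(B^{-1/2}AB^{-1/2})\|_F,\qquad d_{\rm op}(A,B)=\|\log(B^{-1/2}AB^{-1/2})\|.$$
Constants $C,c>0$ are universal unless stated otherwise. In particular, they do not depend on $k$ or $\Theta$.

### Previous work

Franks, Oliveira, Ramachandran and Walter [FORW, Theorem 1.10] proved that for $t\ge1$ and $N\ge Ck^2d_1^3t^2$, with high probability,
$$d_{\rm FR}(\hat\Theta,\Theta)\le Ct\sqrt{kd_1^2/n},\qquad d_{\rm FR}(\hat\Theta_a,\Theta_a)\le Ct\sqrt{kd_ad_1^2/N}.\tag{1}$$
For $k=2$ they obtained the threshold $N\gtrsim d_1^2$ and Thompson bounds, both up to logarithmic factors.

The best previous result is due to He and Cheng [HC], who proved (1) for $N\ge Ck^2d_1^2t^2$. Under this hypothesis they also proved the Thompson bound $Ctd_1/\sqrt N$ for the largest factor, and their §6 gives $Ctd_a/\sqrt N$ for the determinant-one factors. Their §8 gives minimax lower bounds which, for $N\ge d_1^2$, have order $d_1/\sqrt n$ for $d_{\rm FR}(\cdot,\Theta)$ and $d_a/\sqrt N$ for $d_{\rm op}(\cdot,\Theta_a)$. Both papers work in a bounded Thompson ball around $\Theta$ and need $C$ to be large.

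Existence of the MLE, without error bounds, was settled by Derksen, Makam and Walter [DMW, Theorem 1.1]. Put
$$g_0=\max_{a<b}\gcd(d_a,d_b),\qquad R_0=N+\sum_{\emptyset\ne J\subseteq[k]}(-1)^{|J|}\gcd(d_a:a\in J)^2 .$$
If $R_0>g_0^2$ and $N\ge p-k$, the MLE almost surely exists and is unique. If $R_0<0$, the likelihood is unbounded for all data.

By inclusion–exclusion, $R_0=N-|\bigcup_a(d_a^{-1}\mathbb Z/\mathbb Z)^2|\ge N-p+g_0^2$. So the MLE is almost surely well defined when $N>p$, which holds in all our results. For pairwise coprime dimensions, $R_0=N-p+k-1$, so there is no MLE when $N<p-k+1$.

### New results

Our main theorem shows that the MLE attains the rate (1) essentially as soon as it exists.

**Theorem 1.** For every $\eta\in(0,1]$ there are $C_\eta,c_\eta>0$, depending only on $\eta$, with the following property. If
$$nD\ge(1+\eta)\sum_a d_a^2$$
and $1\le s\le c_\eta\sqrt N$, then with probability at least $1-Ce^{-s}$,
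$$d_{\rm FR}(\hat\Theta,\Theta)\le C_\eta\sqrt{\frac{p+s}{n}},\qquad d_{\rm FR}(\hat\Theta_a,\Theta_a)\le C_\eta\sqrt{\frac{d_a(p+s)}{N}}\quad\text{for all }a .$$

Since $p\le kd_1^2$, these rates are at least as good as (1). By [DMW], $1+\eta$ cannot be replaced by $1-\eta$. For example, three samples of a large $d\times d$ matrix already give the minimax rate, whereas with two samples the MLE is not almost surely unique. A single $d\times d\times3$ tensor also suffices.

Our second theorem identifies the error itself. Put
$$\nu=N-d_1^2,\qquad \sigma=(k-1)d_2,\qquad \delta=\sqrt{\sigma(\sigma+s)/\nu}.$$
A *traceless GOE matrix* is a centered Gaussian traceless symmetric matrix $G$ with $\mathbb E\langle G,K\rangle^2=2\|K\|_F^2$ for all traceless symmetric $K$. Let $\Theta_1^{\rm or}$ be the oracle MLE of $\Theta_1$, computed with $\Theta_2,\dots,\Theta_k$ known. It is the inverse sample covariance of $N/d_1$ independent vectors.

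**Theorem 2.** Suppose $\nu>0$, $s\ge1$ and $\delta\le c$. The data can be coupled with independent traceless GOE matrices $G_2,\dots,G_k$, of sizes $d_2,\dots,d_k$, so that each of the following bounds holds with probability at least $1-Ce^{-s}$:
$$\Big\|\log\big(\Theta_a^{-1/2}\hat\Theta_a\Theta_a^{-1/2}\big)-\sqrt{d_a/\nu}\;G_a\Big\|\le C\delta\sqrt{\frac{d_a(d_a+s)}{\nu}}\qquad(a\ge2),\tag{2}$$
$$d_{\rm op}(\hat\Theta_1,\Theta_1^{\rm or})\le C\sqrt\delta\,\sqrt{\frac{d_1(d_1+s)}{N}}.\tag{3}$$

The hypothesis allows $d_1^2/N\to1$. If $a\ge2$, $d_a\to\infty$ and $\sigma^2/\nu\to0$, then (2) with $s=d_a$ gives
$$d_{\rm op}(\hat\Theta_a,\Theta_a)=(2+o_P(1))\,\frac{d_a}{\sqrt{nD-d_1^2}}.$$
So not knowing the largest factor inflates the variance of the other factors by the factor $(1-d_1^2/N)^{-1}$, to first order. Theorem 2 also removes $k$ from the threshold for the minimax Thompson rates.

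**Corollary 3.** If $N\ge Cd_1^2$ and $1\le s\le\sqrt N$, then for each $a$, with probability at least $1-Ce^{-s}$,
$$d_{\rm op}(\hat\Theta_a,\Theta_a)\le C\sqrt{d_a(d_a+s)/N}.$$

We prove Theorem 2 by eliminating the largest factor exactly and working on a Grassmannian. That proof uses two ideas of [HC]: controlling nonsymmetric tangent directions, and applying concentration to an equivariant Lipschitz solution map. It yields Theorem 1 unless $nd_3\cdots d_k$ is bounded. The remaining case has no small parameter, and we treat it by a global argument in §4.

## 2. Profiling and castling

By equivariance [FORW, Fact 2.6], assume $\Theta_a=I$ for all $a$. The data then form a standard Gaussian vector $x\in\mathbb R^N$, and $\hat\Theta$ minimizes $N^{-1}\langle x,(I_n\otimes\Theta')x\rangle-D^{-1}\log\det\Theta'$ over Kronecker products $\Theta'$.

Since $\log\hat\Theta_a$ is traceless for $a\ge2$,
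$$\frac2D\,d_{\rm FR}(\hat\Theta,I)^2=\sum_a\frac{\|\log\hat\Theta_a\|_F^2}{d_a}.\tag{4}$$
So the factor bounds in Theorem 1 follow from the bound for $\hat\Theta$. This remains true under the convention of [FORW, HC], which splits the scalar part of $\log\hat\Theta$ equally among the factors.

Let $M=N/d_1>d_1$. Flatten $x$ to an $M\times d_1$ matrix $X$ with columns in $\mathbb R^M=\mathbb R^n\otimes\mathbb R^{d_2}\otimes\dots\otimes\mathbb R^{d_k}$. Put
$$S=X^TX/M,\qquad U_0=X(X^TX)^{-1/2},\qquad \hat Q=I_n\otimes\hat\Theta_2\otimes\dots\otimes\hat\Theta_k .$$
Minimizing over the first factor, as in [DKH], gives
$$\hat\Theta_1^{-1}=X^T\hat QX/M=S^{1/2}(U_0^T\hat QU_0)S^{1/2},\qquad \Theta_1^{\rm or}=S^{-1}.\tag{5}$$
For a projection $\Pi=UU^T$ with $U^TU=I$, define $\ell_\Pi(Q)=\log\det(U^TQU)$. Then $\hat Q$ minimizes $\ell_{U_0U_0^T}$ over the products $Q=I_n\otimes Q_2\otimes\dots\otimes Q_k$ with $Q_a\succ0$ and $\det Q_a=1$. Jacobi's identity for complementary minors gives
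$$\ell_\Pi(Q)=\ell_{I-\Pi}(Q^{-1}).\tag{6}$$

The projection $U_0U_0^T$ is uniformly distributed, and we did not use that mode 1 is the largest. This proves a distributional form of the castling transform used in [DMW].

**Lemma 4.** Suppose $N>p$. Replace one dimension $d_b$ by $N/d_b-d_b$, keeping $n$ and the other dimensions fixed. Then $N-p$ is unchanged. The determinant-one MLE factors in the modes $a\ne b$ of the new model have the same joint law as the inverses of those of the old model.

We repeatedly use the standard fact that the singular values of an $i\times j$ standard Gaussian matrix, $i\ge j$, lie within $\sqrt j+t$ of $\sqrt i$ with probability at least $1-2e^{-t^2/2}$ [V, Corollary 5.35].

## 3. Proof of Theorem 2

Let
$$q=\min(d_1,M-d_1),\qquad\gamma=q/M\le\tfrac12,\qquad\kappa=\gamma(1-\gamma).$$
Then $\nu=\kappa M^2$ and $\nu\le qM\le2\nu$. If $d_1\le M/2$, let $U=U_0$. Otherwise let $U$ be a uniformly random orthonormal basis of the orthogonal complement of the range of $U_0$. In both cases $U$ is a uniform $M\times q$ orthonormal frame.

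Put $\Pi=UU^T$ and $\Pi^\perp=I-\Pi$. By (6), the minimizer of $\ell_\Pi$ is $\hat Q$ in the first case and $\hat Q^{-1}$ in the second. The GOE law is symmetric, so it suffices to prove (2) for this minimizer.

Let $\mathfrak g$ be the space of matrices $Z=\sum_{a\ge2}Z_{(a)}$, where $Z_{(a)}$ acts as a traceless matrix $Z_a$ in mode $a$ and as the identity elsewhere. Let $\mathfrak s$ be the subspace of symmetric elements, and $\mathcal P$ the orthogonal projection onto $\mathfrak s$. The space $\mathfrak g$ is closed under transposition and under conjugation by $e^H$ for $H\in\mathfrak s$. Moreover,
$$\|Z\|_F^2=\sum_{a\ge2}\frac M{d_a}\|Z_a\|_F^2,\qquad\|Z\|\le\sqrt{\sigma/M}\,\|Z\|_F,\qquad\dim\mathfrak s\le\min(p,\sigma d_2).\tag{7}$$
Let $\mathcal O$ be the group of products $I_n\otimes O_2\otimes\dots\otimes O_k$ of orthogonal matrices.

### 3.1. Concentration

Lipschitz constants refer to Frobenius norms. Concentration on $SO(M)$ [M1, Chapter 5] shows that every real $L$-Lipschitz function $F$ of $U$ satisfies
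$$\Pr(|F-\mathbb EF|>t)\le2e^{-cMt^2/L^2}.\tag{8}$$

**Lemma 5.** Let $\mathcal G$ be a set of frames of probability at least $1/2$.

(i) If $F:\mathcal G\to\mathbb R$ is $L$-Lipschitz and $\mathbb E[F\mid\mathcal G]=0$, then $\Pr(\mathcal G,\ |F|>CL\sqrt{t/M})\le e^{-t}$ for $t\ge1$.

(ii) Suppose $\mathcal G$ is $\mathcal O$-invariant, $F:\mathcal G\to\mathfrak s$ is $L\gamma^{-1/2}$-Lipschitz, and $F(OU)=OF(U)O^T$ for $O\in\mathcal O$. Then each of the bounds
$$\|F_a\|\le CL\sqrt{d_a(d_a+s)/\nu},\qquad\|F\|\le CL\delta,\qquad\|F\|_F^2/M\le CL^2(p+s)/\nu$$
fails on $\mathcal G$ with probability at most $e^{-s}/2$.

*Proof.* (i) Extend $F$ to an $L$-Lipschitz function $\tilde F$ on all frames. Then $|\mathbb E\tilde F|\le2\mathbb E|\tilde F-\mathbb E\tilde F|\le CL/\sqrt M$. Apply (8).

(ii) The conditional mean of $F$ lies in $\mathfrak s$ and commutes with $\mathcal O$, so it is zero. By (i), for fixed $K\in\mathfrak s$, the bound $|\langle F,K\rangle|\le CL\sqrt{t/q}\,\|K\|_F$ fails on $\mathcal G$ with probability at most $e^{-t}$.

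For a unit vector $u$, we have $u^TF_au=\langle F,K\rangle$ for some $K\in\mathfrak s$ with $\|K\|_F^2\le d_a/M$. A $1/4$-net of at most $9^{d_a}$ vectors gives the first bound.

Similarly, $\sum_a\pm u_a^TF_au_a=\langle F,K\rangle$ with $\|K\|_F^2\le\sigma/M$. A union bound over at most $18^\sigma$ choices of signs and net points bounds $\sum_a\|F_a\|$, which gives the second bound. A net of the unit sphere of $\mathfrak s$ gives the third. ∎

### 3.2. An approximate isometry

Define
$$\mathcal E(\Pi)=\gamma^{-1/2}\sup_{Z\in\mathfrak g,\ \|Z\|_F=1}\max\Big\{\big|\|Z\Pi\|_F-\sqrt\gamma\big|,\ \big|\|\Pi^\perp Z\Pi\|_F-\sqrt\kappa\big|\Big\}.$$

**Lemma 6.** If $\sigma^2\le\nu$, then $\|\mathcal E\|_{L^j}\le C\sqrt{\sigma(\sigma+j)/\nu}$ for all $j\ge1$. Also,
$$\mathbb E\|\mathcal P\Pi\|_F^2\le2q\sigma d_2/M^2.\tag{9}$$

*Proof.* By (7), $\mathcal E$ is $4\sqrt{\sigma/q}$-Lipschitz in $U$. By (8), the moment bound therefore follows from $\mathbb E\mathcal E\le C\varepsilon$, where $\varepsilon=\sigma/\sqrt{qM}\le1$.

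Put $R=\Pi-\gamma I$ and
$$\Lambda(A,B)=\sup\{|\operatorname{tr}(ZAZ'B)|:Z,Z'\in\mathfrak g,\ \|Z\|_F=\|Z'\|_F=1\}=\Lambda(B,A).$$
Expanding $\|Z\Pi\|_F^2=\operatorname{tr}(Z^TZ\Pi)$ and $\|\Pi^\perp Z\Pi\|_F^2=\operatorname{tr}(Z^T\Pi^\perp Z\Pi)$ gives
$$\mathcal E\le C\gamma^{-1}\big(\Lambda(I,R)+\Lambda(R,R)\big).$$

*Step 1: Gaussian comparison.* Let $Y_1,\dots,Y_4$ be independent $M\times q$ standard Gaussian matrices and let $Y=\frac12\sum_iY_i$. We may realize $U$ as $Y(Y^TY)^{-1/2}$. Put
$$W=YY^T-qI,\qquad B=Y_1Y_2^T,\qquad B'=Y_3Y_4^T .$$
We have $YY^T=UVU^T$, where the Wishart matrix $V=Y^TY$ is independent of $U$. It satisfies $\mathbb EV=MI$ and $\mathbb E[VKV]=M^2K+MK^T+M\operatorname{tr}(K)I$. Hence $\mathbb E[W\mid U]=MR$ and
$$\mathbb E[\operatorname{tr}(ZWZ'W)\mid U]=M^2\operatorname{tr}(ZRZ'R)+M\operatorname{tr}(Z\Pi Z'^T\Pi)+M\operatorname{tr}(Z\Pi)\operatorname{tr}(Z'\Pi).$$
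Since $\mathbb E\|\mathcal PW\|_F^2=2q\dim\mathfrak s$, Jensen's inequality gives (9).

Given $Y$, each $Y_i$ has mean $Y/2$, and corresponding entries of distinct $Y_i$ have covariance $-1/4$. Wick's formula and $\operatorname{tr}Z=\operatorname{tr}Z'=0$ give $4\mathbb E[B\mid Y]=W$ and
$$16\,\mathbb E[\operatorname{tr}(ZBZ'B')\mid Y]=\operatorname{tr}(ZWZ'W)-\operatorname{tr}\big((ZZ'^T+Z^TZ')YY^T\big)+q\operatorname{tr}(ZZ'^T).$$
For unit $Z,Z'$, Cauchy–Schwarz bounds each of $|\operatorname{tr}(Z\Pi Z'^T\Pi)|$, $|\operatorname{tr}(ZZ'^T\Pi)|$ and $|\operatorname{tr}(Z^TZ'\Pi)|$ by $\gamma+\Lambda(I,R)$. Also $|\operatorname{tr}(Z\Pi)|\le\|\mathcal P\Pi\|_F$. Conditioning on $U$ and using Jensen's inequality, we obtain
$$\begin{aligned}\mathbb E\Lambda(I,R)&\le\frac4M\mathbb E\Lambda(I,B),\\ \mathbb E\Lambda(R,R)&\le\frac{16}{M^2}\mathbb E\Lambda(B,B')+\frac CM\Big(\gamma+\mathbb E\Lambda(I,R)+\mathbb E\|\mathcal P\Pi\|_F^2\Big).\end{aligned}\tag{10}$$

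*Step 2: a trace inequality.* We use Pisier's argument, as in [FORW, Appendix C]. Let $A_1,\dots,A_L$ be identically distributed $d_a\times d_b$ matrices, with $a,b\ge2$. Suppose that their entries are polynomials with nonnegative coefficients in independent standard Gaussians, and that $\sum_iA_i$ has the law of $\sqrt LA_1$. Let $(A_i')$ be an independent copy of the whole family, and let $j=2d_2$.

Expand the Schatten norm $\mathbb E\|\sum_iA_i\otimes A_i'\|_{S_j}^j$ into words. Each word in the $A_i$ has nonnegative expected trace. By Hölder's inequality, each word in the $A_i'$ has expected trace at most $\mathbb E\|A_1\|_{S_j}^j$. The total is thus at most $\mathbb E\|\sum_iA_i\|_{S_j}^j\cdot\mathbb E\|A_1\|_{S_j}^j$. Since $d_2^{2/j}\le2$,
$$\Big(\mathbb E\Big\|\sum_iA_i\otimes A_i'\Big\|^2\Big)^{1/2}\le2\sqrt L\,\big(\mathbb E\|A_1\|^j\big)^{2/j}.\tag{11}$$

*Step 3: blocks.* Let $\Lambda_{ab}$ be the supremum defining $\Lambda$, restricted to $Z=Z_{(a)}$ and $Z'=Z'_{(b)}$. For such unit $Z,Z'$ we have $\|Z_a\|_F\|Z_b'\|_F=\sqrt{d_ad_b}/M$.

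If $\Gamma,\Gamma'$ are independent standard Gaussian matrices with $l$ columns and at most $e$ rows, conditioning on $\Gamma'$ shows that $\|\Gamma\Gamma'^T\|$ has $L^{2e}$ norm at most $C\sqrt{e(l+e)}$. There are three kinds of blocks.

- For $\Lambda_{aa}(I,B)$, the trace equals $\operatorname{tr}(Z_aZ_a'\Gamma\Gamma'^T)$ with $\Gamma,\Gamma'$ of size $d_a\times(qM/d_a)$. So $\|\Lambda_{aa}(I,B)\|_{L^2}\le Cd_2\sqrt\gamma$.
- For $\Lambda_{ab}(I,B)$ with $a\ne b$, cut $Y_1$ and $Y_2$ into $L=qM/(d_ad_b)$ Gaussian slices $A_i$ and $A_i'$ of size $d_a\times d_b$. The trace equals $\sum_i\operatorname{tr}(Z_aA_iZ_b'^TA_i'^T)$. By (11), $\|\Lambda_{ab}(I,B)\|_{L^2}\le Cd_2\sqrt\gamma$.
- For $\Lambda_{ab}(B,B')$, group the rows of $B$ and $B'^T$ along mode $a$, and their columns along mode $b$. This gives $L=M^2/(d_ad_b)$ blocks $A_i$ and $A_i'$, and the trace equals $\sum_i\operatorname{tr}(Z_aA_iZ_b'A_i'^T)$. The $A_i$ are all the products $\Gamma_u\Gamma_v'^T$, where $\Gamma_u$ runs over the $d_a\times q$ blocks of $Y_1$ and $\Gamma_v'$ over the $d_b\times q$ blocks of $Y_2$. So (11) applies and gives $\|\Lambda_{ab}(B,B')\|_{L^2}\le Cd_2(q+d_2)$.

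Since $\Lambda^2\le\sum_{a,b}\Lambda_{ab}^2$, we get $\mathbb E\Lambda(I,B)\le C\sigma\sqrt\gamma$ and $\mathbb E\Lambda(B,B')\le C\sigma(q+d_2)$. Together with (9), these bounds make both right sides of (10) at most $C\gamma\varepsilon$. ∎

### 3.3. Linearizing the likelihood equation

For $H\in\mathfrak s$, let $\Pi_H$ be the orthogonal projection onto the range of $g U$, where $g=e^{H/2}$. Put $\Psi(U,H)=\mathcal P\Pi_H$.

For $K\in\mathfrak s$, the function $t\mapsto\ell_\Pi(ge^{tK}g)$ is convex by the Cauchy–Binet formula, and its derivative at $0$ is $\langle K,\Pi_H\rangle$. Therefore $\Psi(U,H)=0$ implies that $e^H$ minimizes $\ell_\Pi$.

**Lemma 7.** Let $r\le c$. Suppose $\mathcal E(\Pi),\mathcal E(\Pi')\le r$, where $\Pi'=U'U'^T$, and let $H,H'\in\mathfrak s$ have operator norm at most $r$. Then
$$\|\Psi(U,H)-\Psi(U,H')-\kappa(H-H')\|_F\le Cr\gamma\|H-H'\|_F,\tag{12}$$
$$\|\Psi(U,H)-\Psi(U',H)-\mathcal P(\Pi-\Pi')\|_F\le Cr\sqrt\gamma\,\|U-U'\|_F,\tag{13}$$
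$$\|\mathcal P(\Pi-\Pi')\|_F\le C\sqrt\gamma\,\|U-U'\|_F.\tag{14}$$

*Proof.* Let $U_\perp$ be a frame for $\Pi^\perp$. Orthonormal frames for $\Pi_H$ and $I-\Pi_H$ are $gU(U^Tg^2U)^{-1/2}$ and $g^{-1}U_\perp(U_\perp^Tg^{-2}U_\perp)^{-1/2}$. For $Z\in\mathfrak g$ we have $g^{-1}Zg\in\mathfrak g$, so
$$\|(I-\Pi_H)Z\Pi_H\|_F=(1+O(r))\|U_\perp^Tg^{-1}ZgU\|_F=(1+O(r))\sqrt\kappa\,\|Z\|_F.\tag{15}$$

Move $H$ along the segment from $H'$ to $H$, with velocity $J=H-H'$. At each point of the segment, $Z=2\dot gg^{-1}=\int_0^1g^uJg^{-u}\,du$ lies in $\mathfrak g$ and satisfies $\|Z-J\|_F\le Cr\|J\|_F$. For unit $K\in\mathfrak s$, polarizing (15) gives
$$\langle K,\dot\Pi_H\rangle=\big\langle(I-\Pi_H)K\Pi_H,\ (I-\Pi_H)Z\Pi_H\big\rangle=\kappa\langle K,J\rangle+O(r\gamma)\|J\|_F .$$
Integrating proves (12).

For (13), fix a unit $K\in\mathfrak s$. Put $Q=g^2$, $Z=g^{-1}Kg$ and $A=(U^TQU)^{-1}U^TQ$, and define $A'$ likewise from $U'$. Then $\langle K,\Pi_H\rangle=\operatorname{tr}(AZU)$, so
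$$\langle K,\Pi_H-\Pi'_H\rangle=\operatorname{tr}\big((A-A')ZU\big)+\operatorname{tr}\big(A'Z(U-U')\big).$$
We use three estimates.

- Since $U^TQU=I+U^T(Q-I)U$, we have $\|A-A'-(U-U')^T\|_F\le Cr\|U-U'\|_F$.
- Since $Z-K\in\mathfrak g$ has norm $O(r)$, we have $\|KU\|_F\le2\sqrt\gamma$ and $\|ZU-KU\|_F\le Cr\sqrt\gamma$. The same holds for $U'$.
- Since $A'Z=(U'^TQU')^{-1}(ZU')^TQ$, we have $\|A'Z-(KU')^T\|_F\le Cr\sqrt\gamma$.

The difference therefore equals $\langle U-U',K(U+U')\rangle+O(r\sqrt\gamma)\|U-U'\|_F$. The main term is $\langle K,\Pi-\Pi'\rangle$, and its absolute value is at most $4\sqrt\gamma\|U-U'\|_F$. This proves (13) and (14). ∎

Take $r=C_1\delta$ with $C_1$ a large constant, and then take the constant $c$ in Theorem 2 small. By Lemma 6, the event $\mathcal G_0=\{\mathcal E\le r\}$ has probability at least $1-e^{-s}/2$.

For $U\in\mathcal G_0$, compose the map $H\mapsto H-\Psi(U,H)/\kappa$ with the Euclidean projection onto the convex set $\{H\in\mathfrak s:\|H\|\le r\}$. By (12), this is a $\frac12$-contraction of that set. Let $H(U)$ be its fixed point. It depends only on $\Pi$ and is $\mathcal O$-equivariant. By (13) and (14), it is $C\gamma^{-1/2}$-Lipschitz, with $C$ independent of $C_1$.

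For $C_1$ large, Lemma 5(ii) shows that the invariant event
$$\mathcal G=\mathcal G_0\cap\{\|H(U)\|<r\}$$
has probability at least $1-e^{-s}$. On $\mathcal G$ the fixed point is interior, so $\Psi(U,H(U))=0$ and $\log\hat Q=\pm H(U)$. The same lemma shows that, with probability at least $1-2e^{-s}$, the event $\mathcal G$ holds and
$$\|\log\hat Q\|_F^2/M\le C(p+s)/\nu.\tag{16}$$

Now subtract the equations $\Psi=0$ at two frames in $\mathcal G$. By (12) and (13), the equivariant map $F(U)=H(U)+\mathcal P\Pi/\kappa$ is $Cr\gamma^{-1/2}$-Lipschitz on $\mathcal G$. Lemma 5(ii) gives, with probability at least $1-2e^{-s}$,
$$\big\|H(U)_a+(\mathcal P\Pi)_a/\kappa\big\|\le C\delta\sqrt{d_a(d_a+s)/\nu}.\tag{17}$$

### 3.4. The Gaussian coupling

The coordinates of $\mathcal P\Pi$ are Laplace eigenfunctions with nearly constant gradient Gram matrix. Such functions are known to be nearly Gaussian [M2]. We construct a coupling that is accurate in operator norm.

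Let $E_{uv}=e_ue_v^T-e_ve_u^T$ for $u<v$. Starting from a uniform projection, run the Stratonovich equation
$$d\Pi_t=\sum_{u<v}[E_{uv},\Pi_t]\circ db_{uv},$$
where the $b_{uv}$ are independent Brownian motions. This conjugates $\Pi_0$ by an independent random rotation, so every $\Pi_t$ is uniform.

We have $\sum E_{uv}^2=-(M-1)I$ and $\sum E_{uv}\Pi E_{uv}=\Pi-qI$. Hence the Itô drift is $qI-M\Pi_t$. Also $\sum\langle K,[E_{uv},\Pi]\rangle^2=4\|\Pi^\perp K\Pi\|_F^2$ for symmetric $K$. By martingale representation, on an extended probability space,
$$d(\mathcal P\Pi_t)=-M\,\mathcal P\Pi_t\,dt+2\mathcal A_t^{1/2}d\mathcal B_t .$$
Here $\mathcal B$ is a standard Brownian motion in $\mathfrak s$, and $\langle K,\mathcal A_tK\rangle=\|\Pi_t^\perp K\Pi_t\|_F^2$. In particular, $\|\mathcal A_t^{1/2}-\sqrt\kappa\,\mathrm{Id}\|\le\sqrt\gamma\,\mathcal E(\Pi_t)$.

Let $d\Xi_t=-M\Xi_t\,dt+2\sqrt\kappa\,d\mathcal B_t$, started independently from its stationary law $\mathcal N(0,\frac{2\kappa}M\mathrm{Id}_{\mathfrak s})$. Then
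$$\mathcal P\Pi_T-\Xi_T=e^{-MT}(\mathcal P\Pi_0-\Xi_0)+2\int_0^Te^{-M(T-t)}\big(\mathcal A_t^{1/2}-\sqrt\kappa\,\mathrm{Id}\big)\,d\mathcal B_t .$$
The marginals of $(\Pi_T,\Xi_T)$ do not depend on $T$. So their joint laws have a weak limit point $(\Pi,\Xi)$ as $T\to\infty$, and we use it to couple $\Xi$ to the data.

Apply the Burkholder–Davis–Gundy inequality for continuous martingales, whose $L^j$ constant is $O(\sqrt j)$. Together with Minkowski's inequality, Lemma 6 and Fatou's lemma, it gives, for $j\ge2$ and $K\in\mathfrak s$,
$$\kappa^{-1}\big\|\langle K,\mathcal P\Pi-\Xi\rangle\big\|_{L^j}\le C\sqrt{j/q}\,\sqrt{\sigma(\sigma+j)/\nu}\;\|K\|_F .$$
Take $j=3d_a+s$, and apply Markov's inequality over the net of $9^{d_a}$ vectors from Lemma 5. With probability at least $1-e^{-s}$,
$$\kappa^{-1}\|(\mathcal P\Pi-\Xi)_a\|\le C\delta\sqrt{d_a(d_a+s)/\nu}.$$
By (7), the components $-\Xi_a/\kappa$ are independent, with covariance $2d_a/(\kappa M^2)=2d_a/\nu$ times the identity. They are therefore of the form $\sqrt{d_a/\nu}\,G_a$. Combining this with (17) proves (2).

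### 3.5. The largest factor

By (5), on $\mathcal G$ we have
$$d_{\rm op}(\hat\Theta_1,\Theta_1^{\rm or})=\|\log(U_0^T\hat QU_0)\|\le C\delta .$$
This proves (3) if $d_1^2/N\ge\delta$. Otherwise $U=U_0$, $q=d_1$ and $\gamma<\delta$. In that case, on $\mathcal G$ and for $Z\in\mathfrak g$,
$$\|U^TZU\|_F^2=\|Z\Pi\|_F^2-\|\Pi^\perp Z\Pi\|_F^2\le C\gamma\delta\|Z\|_F^2 .$$

Put $T(U)=U^T(e^{H(U)}-I)U$. Along the segment from $H'=H(U')$ to $H=H(U)$, the derivative of $e^{H_t}$ is $e^{H_t}Z_t$, where $Z_t\in\mathfrak g$ and $\|Z_t\|_F\le2\|H-H'\|_F$. Moreover,
$$\|U^Te^{H_t}Z_tU\|_F\le\|U^TZ_tU\|_F+Cr\|Z_tU\|_F\le C\sqrt{\gamma\delta}\,\|H-H'\|_F .$$
For fixed $H$, the map $U\mapsto U^T(e^H-I)U$ is $Cr$-Lipschitz. Hence $T$ is $C\sqrt\delta$-Lipschitz on $\mathcal G$.

Since $T(UO)=O^TT(U)O$ for $O\in O(q)$, we have $\mathbb E[T\mid\mathcal G]=\tau I$ for a scalar $\tau$. Lemma 5(i) and a net give, with probability at least $1-Ce^{-s}$,
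$$\|T-\tau I\|\le C\sqrt\delta\,\sqrt{(q+s)/M}=C\sqrt\delta\,\sqrt{d_1(d_1+s)/N}.$$

It remains to bound $\tau$. By (12) with $H'=0$, we have $\|H\|_F\le C\|\mathcal P\Pi\|_F/\gamma$ on $\mathcal G$. Since $0\preceq e^H-I-H\preceq H^2$,
$$|\operatorname{tr}T|\le|\langle H,\mathcal P\Pi\rangle|+\|HU\|_F^2\le C\|\mathcal P\Pi\|_F^2/\gamma .$$
Now (9) gives $|\tau|\le C\sigma d_2/N\le C\delta d_1/\sqrt N$. As $\|\log(I+T)\|\le2\|T\|$ on $\mathcal G$, this proves (3) and completes the proof of Theorem 2. ∎

### 3.6. Proof of Corollary 3

Put
$$m=\frac N{d_1d_2}=nd_3\cdots d_k\ge2^{k-2}.$$
Then
$$\frac\sigma{\sqrt N}\le\frac{k-1}{\sqrt m}\le\frac{1+\log_2m}{\sqrt m}.\tag{18}$$
If $N\ge Cd_1^2$, then $m\ge C$ and $\nu\ge N/2$. So $\delta\le c$ for all $s\le\sqrt N$, and Theorem 2 applies. Combine it with the standard bounds $\|G_a\|\le C\sqrt{d_a+s}$ and $\|\log S\|\le C\sqrt{(d_1+s)/M}$. ∎

## 4. Proof of Theorem 1

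In this section, constants may depend on $\eta$, and on nothing else. The hypothesis gives $\nu\ge N-p\ge\eta N/2$. We must bound the right side of (4) by $C(p+s)/N$.

By (18), there is $m_0=m_0(\eta)$ such that §3 applies whenever $m\ge m_0$ and $s\le\sqrt N$.

### 4.1. The case $m\ge m_0$

Write $\hat H=\log\hat Q$. The terms $a\ge2$ in (4) sum to $\|\hat H\|_F^2/M$, which is controlled by (16). By (5) and the triangle inequality for $d_{\rm FR}$, on $\mathcal G$,
$$\|\log\hat\Theta_1\|_F\le\|\log S\|_F+\|\log(U_0^Te^{\hat H}U_0)\|_F\le\|\log S\|_F+C\|\hat HU_0\|_F .$$
We have $\|\hat HU_0\|_F^2\le4(d_1/M)\|\hat H\|_F^2$. This follows from $\mathcal E\le r$ if $d_1\le M/2$, and is trivial otherwise.

Next, $d_1/M\le(1+\eta)^{-1}$ and $s\le c_\eta\sqrt N\le c_\eta M$. So $S\succeq cI$ with probability at least $1-2e^{-s}$, and in that case $\|\log S\|_F\le C\|S^{1/2}-I\|_F$. The last norm is an $M^{-1/2}$-Lipschitz function of $X$. Its mean is at most $(\mathbb E\|S-I\|_F^2)^{1/2}=\sqrt{d_1(d_1+1)/M}$. Gaussian concentration gives $\|\log S\|_F^2/d_1\le C(d_1^2+s)/N$, outside a further event of probability $e^{-s}$. This completes the case.

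### 4.2. The case $m<m_0$: the small factors are bounded

Now $k$ and $d_3,\dots,d_k$ are bounded. Put $d=d_1$. Since $md_1d_2>d_1^2$, we have $d_2\asymp d$ and $N\asymp p\asymp d^2$. Because $1\le s\le c_\eta\sqrt N$, we may assume that $d$ is large. It suffices to show that the right side of (4) is at most $C$ with probability at least $1-Ce^{-cd}$.

**Lemma 8.** With probability at least $1-Ce^{-cd}$, we have $\|\log\hat\Theta_a\|\le C$ for all $a\ge3$.

*Proof.* *Step 1: castling.* While $2d_1>md_2$, replace $d_1$ by $md_2-d_1$ and reorder the first two dimensions. Each step decreases $d_1+d_2$, so the process stops. By Lemma 4, it preserves $N-p$ and the joint law of the norms in the statement.

The final model therefore still has $N-d_1^2-d_2^2\ge cd^2$ and $d_1\asymp d_2\asymp d$. Also $N/2-d_2^2\ge(N-d_1^2-d_2^2)/2$. So for large $d$ we may assume
$$N\ge2d_1^2,\qquad N/2-\sum_{a\ge2}d_a^2\ge cN.\tag{19}$$

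*Step 2: a first-moment bound.* Let $\mathcal S$ be the space of products $P=\bigotimes_aP_a$ of positive definite matrices of determinant one. The determinant-one rescaling $\hat P$ of $\hat\Theta$ minimizes $\Phi(P)=\langle x,(I_n\otimes P)x\rangle$ on $\mathcal S$. Write $h=(h_{ai})$ for the eigenvalues of the matrices $\log P_a$, and put
$$w(P)=\sum_{a\ge2}\frac1{d_a}\sum_i|h_{ai}| .$$
As $d_3,\dots,d_k$ are bounded, it suffices to show that $w(\hat P)\le C$.

Let $\Omega$ be the event that $\|x\|^2\le2N$ and that $X$ has condition number at most $10$. Since $M\ge2d_1$, it has probability at least $1-Ce^{-cd}$. On $\Omega$, (5) gives $\|\log\hat P_1\|\le C+2d\,w(\hat P)$.

Let $\mu$ be the congruence-invariant measure on $\mathcal S$. In polar coordinates, after normalization, its image under $P\mapsto h$ has density
$$J(h)=\prod_a\prod_{i<j}\sinh\big(|h_{ai}-h_{aj}|/2\big)$$
on the subspace where $\sum_ih_{ai}=0$ for each $a$.

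The balls $\mathcal D(P)=\{P':d_{\rm op}(P'_a,P_a)\le1\text{ for all }a\}$ all have the same measure, and this measure is at least $e^{-CN}$. To see the lower bound, take $P=I$ and restrict $h_{ai}$ to lie within $1/(4d_a)$ of $(i-\frac{d_a+1}2)/d_a$. This region has volume at least $d^{-Cd}$. On it,
$$J\ge\prod_a\prod_{i<j}\frac{j-i}{4d_a}\ge e^{-Cd^2}.$$

Let $L\ge1$ be an integer, and suppose that $\Omega$ holds and $w(\hat P)\ge L+k$. Throughout $\mathcal D(\hat P)$ we have $\Phi\le e^k\Phi(\hat P)\le e^k\Phi(I)\le CN$. Ordered log-eigenvalues change by at most $1$ within this ball, so it is contained in
$$\mathcal R_L=\{P:w(P)\ge L,\ \|h\|_\infty\le Cd\,w(P)\}.$$
Markov's inequality, applied to $\int_{\mathcal R_L}e^{-\Phi/2}d\mu$, gives
$$\Pr\big(\Omega,\ w(\hat P)\ge L+k\big)\le e^{CN}\int_{\mathcal R_L}\det(I+P)^{-n/2}\,J(h)\,dh,\tag{20}$$
with constants independent of $L$.

*Step 3: the integrand decays.* For fixed $h$, let $\xi_1,\dots,\xi_k$ be independent, with $\xi_a$ uniform on the list $(h_{ai})_i$. These variables have mean zero. Put $\zeta=\sum_{a\ge2}\xi_a$, and let primes denote independent copies. From $\log(1+e^t)\ge t_+$ and $\sinh t\le e^t$,
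$$\log\big(\det(I+P)^{-n/2}J(h)\big)\le-\frac N4\mathbb E|\xi_1+\zeta|+\frac14\sum_ad_a^2\,\mathbb E|\xi_a-\xi_a'| .\tag{21}$$
We use the classical energy-distance identity
$$2\mathbb E|\xi_1+\zeta|-\mathbb E|\xi_1-\xi_1'|-\mathbb E|\zeta-\zeta'|=2\int\big(\Pr(\xi_1\le t)-\Pr(-\zeta\le t)\big)^2dt\ge0,$$
which follows from $|u-v|=\int(\mathbf 1_{u\le t}-\mathbf 1_{v\le t})^2dt$. Jensen's inequality gives $\mathbb E|\zeta-\zeta'|\ge\mathbb E|\xi_a-\xi_a'|\ge\mathbb E|\xi_a|$ for $a\ge2$. By (19), the right side of (21) is therefore at most
$$-\frac14\Big(\frac N2-d_1^2\Big)\mathbb E|\xi_1-\xi_1'|-\frac14\Big(\frac N2-\sum_{a\ge2}d_a^2\Big)\mathbb E|\zeta-\zeta'|\le-cN\,w(P).$$

The part of $\mathcal R_L$ where $j\le w<j+1$ has $h$-volume at most $(Cdj)^{Cd}$. So (20) is at most
$$e^{CN}\sum_{j\ge L}(Cdj)^{Cd}e^{-cNj},$$
which is at most $e^{-N}$ when $L$ is a large constant. ∎

### 4.3. The data have no small blocks

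Return to the original dimensions, and view the data as $m$ independent $d_1\times d_2$ Gaussian matrices $X_1,\dots,X_m$. For orthogonal projections $E_1,E_2$ of ranks $\alpha d_1$ and $\beta d_2$, put
$$\mathsf e(E_1,E_2)=\frac1N\sum_l\|E_1X_lE_2\|_F^2,\qquad\theta=\eta/2 .$$
The next lemma is in the spirit of the Cheeger estimates in [FM] and [FORW, Appendix C]. We use small-ball probabilities in place of concentration, and this is what gives the exact threshold.

**Lemma 9.** With probability at least $1-Ce^{-cd}$, the following hold for all $E_1,E_2$.

(i) $\mathsf e(E_1,E_2)\le C\min(\alpha,\beta)$.

(ii) If $1-\alpha-\beta\le\theta\min(\alpha,\beta)$, then $\mathsf e(E_1,E_2)\ge c\min(\alpha,\beta)$.

*Proof.* With the stated probability, $\|X_l\|\le3\sqrt d$ for all $l$. We work on this event. It implies (i), because $E_1X_lE_2$ has rank at most $d\min(\alpha,\beta)$.

For (ii), fix nonzero ranks satisfying the hypothesis, and put $j=N\alpha\beta$. The hypothesis gives $\max(\alpha,\beta)\ge1/3$. Hence $\min(\alpha,\beta)\le3\alpha\beta$ and $j\ge d/3$.

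The hypothesis also gives $1-\alpha\le(1+\theta)\beta$ and $1-\beta\le(1+\theta)\alpha$. So the manifold of pairs $(E_1,E_2)$ has dimension
$$d_1^2\alpha(1-\alpha)+d_2^2\beta(1-\beta)\le(1+\theta)(d_1^2+d_2^2)\alpha\beta\le(1-\eta/4)\,j .$$
By Szarek's theorem [S], for $0<\epsilon\le1$ the rank-$i$ projections on $\mathbb R^e$ have an operator-norm $\epsilon$-net of size at most $(C/\epsilon)^{i(e-i)}$. The pairs therefore have an $\epsilon$-net of size at most $(C/\epsilon)^{(1-\eta/4)j}$.

Let $(E_1',E_2')$ be a net point approximating $(E_1,E_2)$. Each matrix $E_1X_lE_2-E_1'X_lE_2'$ has norm at most $6\epsilon\sqrt d$ and rank at most $6d\alpha\beta$. Consequently, $N\mathsf e(E_1,E_2)\le\epsilon^2j$ implies $N\mathsf e(E_1',E_2')\le C\epsilon^2j$.

At a fixed net point, $N\mathsf e$ has law $\chi^2_j$, and $\Pr(\chi_j^2\le t^2j)\le(2t)^j$. The probability that some net point has $N\mathsf e\le C\epsilon^2j$ is thus at most
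$$(C/\epsilon)^{(1-\eta/4)j}(C\epsilon)^j\le e^{-j}\le e^{-d/3},$$
when $\epsilon$ is a small constant. A union bound over the at most $d^2$ pairs of ranks gives $\mathsf e\ge\epsilon^2\alpha\beta\ge\epsilon^2\min(\alpha,\beta)/3$. ∎

### 4.4. Exponential tails for the two large factors

Assume the conclusions of Lemmas 8 and 9. Let $\hat\Theta_1$ have eigenvalues $e^{a_i}$ and orthonormal eigenvectors $u_i$. Let $\hat\Theta_2$ have eigenvalues $e^{-b_j}$ and orthonormal eigenvectors $v_j$.

Let $Y_1,\dots,Y_m$ be the slices of $(I_n\otimes\hat\Theta^{1/2})x$. The likelihood equations say that
$$\sum_lY_lY_l^T=\frac N{d_1}I,\qquad\sum_lY_l^TY_l=\frac N{d_2}I .$$
Hence $\pi_{ij}=N^{-1}\sum_l(u_i^TY_lv_j)^2$ is a probability distribution with uniform marginals. By Lemma 8,
$$\pi_{ij}\asymp e^{a_i-b_j}\,\mathsf e(u_iu_i^T,v_jv_j^T).\tag{22}$$
Let $(\mathsf a,\mathsf b)=(a_i,b_j)$ with $(i,j)\sim\pi$. Define
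$$f(t)=\pi(\mathsf a>t),\qquad g(t)=\pi(\mathsf b>t),\qquad \omega(y)=\frac y{1-y}\in[0,\infty].$$
We claim that, for a large constant $L$ and all real $t$,
$$\omega(g(t-L))\ge(1+\theta)\,\omega(f(t)),\qquad\omega(f(t-L))\ge(1-\theta/4)\,\omega(g(t)).\tag{23}$$

For the first inequality, let $E_1$ project onto the $u_i$ with $a_i>t$, and let $E_2$ project onto the $v_j$ with $b_j\le t-L$. Then $\alpha=f(t)$ and $\beta=1-g(t-L)$. By (22),
$$\mathsf e(E_1,E_2)\le Ce^{-L}\pi(\mathsf a>t,\ \mathsf b\le t-L)\le Ce^{-L}\min(\alpha,\beta).$$
For large $L$, Lemma 9(ii) forces $1-\alpha-\beta\ge\theta\min(\alpha,\beta)\ge\theta\alpha\beta$. This also holds trivially if $\alpha\beta=0$. Equivalently, $(1-\alpha)(1-\beta)\ge(1+\theta)\alpha\beta$, which is the first inequality.

For the second, put $y=g(t)$ and $z=f(t-L)$. We may assume $y>z$, so that $\max(y,1-z)>1/2$. By (22) and Lemma 9(i),
$$y-z\le\pi(\mathsf a\le t-L,\ \mathsf b>t)\le Ce^{-L}\min(y,1-z)\le\frac\theta4\,y(1-z).$$
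Equivalently, $z(1-y)\ge(1-\theta/4)\,y(1-z)$. This proves (23).

Combining the two inequalities gives
$$\omega(g(t-2L))\ge(1+\theta/2)\,\omega(g(t))\quad\text{for all }t .$$
Iterating in both directions from a median $t_0$ of $\mathsf b$ yields $\pi(|\mathsf b-t_0|>t)\le Ce^{-ct}$. Since $\det\hat\Theta_2=1$, the variable $\mathsf b$ has mean zero, and so $|t_0|\le C$. The first inequality in (23) transfers the upper tail bound to $\mathsf a$, and the second transfers the lower tail bound. Thus
$$\pi(|\mathsf a|>t)+\pi(|\mathsf b|>t)\le Ce^{-ct}\qquad(t\ge0).\tag{24}$$
Because $\pi$ has uniform marginals,
$$\frac{\|\log\hat\Theta_1\|_F^2}{d_1}+\frac{\|\log\hat\Theta_2\|_F^2}{d_2}=\mathbb E_\pi\mathsf a^2+\mathbb E_\pi\mathsf b^2\le C .$$
Together with Lemma 8, this bounds the right side of (4) by $C$ and completes the proof of Theorem 1. ∎

**Remark.** When $m<m_0(\eta)$, (24) also gives $d_{\rm op}(\hat\Theta,\Theta)\le C_\eta\log d_1$. We do not know whether this logarithm can be removed, for example for three samples of a square matrix. We have not optimized the dependence of the constants on $\eta$.

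## References

[DKH] M. Drton, S. Kuriki, P. Hoff. Existence and uniqueness of the Kronecker covariance MLE. *Ann. Statist.* 49 (2021). arXiv:2003.06024.

[DMW] H. Derksen, V. Makam, M. Walter. Maximum likelihood estimation for tensor normal models via castling transforms. *Forum Math. Sigma* 10 (2022), e50. arXiv:2011.03849.

[FM] C. Franks, A. Moitra. Rigorous guarantees for Tyler's M-estimator via quantum expansion. COLT 2020. arXiv:2002.00071.

[FORW] C. Franks, R. Oliveira, A. Ramachandran, M. Walter. Near optimal sample complexity for matrix and tensor normal models via geodesic convexity. *Ann. Statist.* 54 (2026), 93–119. arXiv:2110.07583.

[HC] H. He, G. Cheng. Tensor-normal maximum likelihood estimation at the operator-norm sample threshold. arXiv:2608.10488 (2026).

[M1] E. Meckes. *The Random Matrix Theory of the Classical Compact Groups.* Cambridge University Press, 2019.

[M2] E. Meckes. On the approximate normality of eigenfunctions of the Laplacian. *Trans. Amer. Math. Soc.* 361 (2009).

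[S] S. Szarek. Metric entropy of homogeneous spaces. *Banach Center Publ.* 43 (1998).

[V] R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. arXiv:1011.3027.
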